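\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{\textbf{A 1.232-Approximation for the Preemptive\\ Two-Machine Job Shop}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study makespan minimization in preemptive job shops with a fixed number of machines and arbitrarily many operations per job.
For two machines, we give a deterministic polynomial-time algorithm with approximation ratio $1.232$.
The best previous guarantee, $1.45$, was obtained by Bansal, Kimbrel and Sviridenko in 2005.
Our algorithm rounds a configuration linear program in which every short job is forced to advance slowly, and this makes the rounding almost lossless.
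The main work is to bound the price of this restriction, which we do by sorting the fluctuations of an optimal schedule according to their amplitude.
For every fixed number $m$ of machines, the same rounding improves the known ratio $2+\eps$ to $2-1/m+\eps$.
\end{abstract}

\section{Introduction}

The job shop is a basic model for work that has to pass through several resources in a prescribed order.
With two machines, one may think of programs that alternate between computation and input/output.
A good schedule keeps both machines busy, and so at every moment it needs two jobs that are waiting for different machines.
This is easy to arrange when all jobs are short, and it can be optimized by dynamic programming when there are only a few jobs.
The difficult instances mix the two situations: many short jobs have to be fitted into the idle periods left by a few long ones.

Formally, there are $n$ jobs and $m$ machines.
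A job is a sequence of operations, and each operation has a positive processing time and a machine on which it must run.
A job may return to a machine any number of times.
An operation cannot start before its predecessor is complete, and a machine handles one operation at a time.
Operations may be interrupted and continued later.
We want to minimize the makespan, i.e., the time at which the last operation ends.
For fixed $m$ this problem is denoted by $Jm|pmtn|C_{\max}$.

In this paper we address the question of how well $J2|pmtn|C_{\max}$ can be approximated.
To our knowledge, the ratio for this problem has not been improved for twenty years.
We bring it below $5/4$.

\subsection{Related Work}

The two-machine problem is $\mathcal{NP}$-hard \cite{GS78}.
Sevastianov and Woeginger \cite{SW98} gave a $3/2$-approximation algorithm and showed that their approach cannot do better.
Anderson et al.\ \cite{AJK01} found schedules that exceed the optimum by at most half the length of the longest job.
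Bansal et al.\ \cite{BKS06} broke the barrier of $3/2$.
They match the other jobs against the longest one by rounding a linear program (LP) for a string matching problem, and they obtain a randomized $1.45$-approximation algorithm.
They also gave a $(2+\eps)$-approximation algorithm for every fixed $m$.

The approximability of job shops is among the open problems collected by Schuurman and Woeginger \cite{SchW99}.
Jansen et al.\ \cite{JSS99} gave approximation schemes for the case where both $m$ and the number of operations per job are fixed.
Without the second assumption, Mastrolilli and Svensson \cite{MS11} ruled out a polynomial-time approximation scheme for the preemptive problem on three machines, unless $\mathcal{NP}$ has quasi-polynomial algorithms.

Several of our tools come from earlier work.
Choosing a schedule for each job independently from an LP solution is used in \cite{BKS06}, and by Bampis et al.\ \cite{BKLLS14} for job shops with an energy objective.
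The latter absorb the collisions in a time slot by raising the speed, whereas we lengthen the slot.
Random delays go back to \cite{LMR94,SSW94}.
The counters of Section~\ref{sec:levels} are a discrete form of the play operator from the theory of hysteresis, which is closely related to truncated variation \cite{GL13}.
Lemma~\ref{lem:good} is an energy increment argument, of the kind used in the regularity lemma for words \cite{APP13}.

\subsection{Notation}

We write $OPT$ for the optimal makespan and $N$ for the total number of operations.
We fix $\eps\le 1/100$ such that $1/\eps$ is an integer, and we define the constants
\[
M=\eps^{-2},\qquad L=14\eps^{-8},\qquad \Lambda=M^{L},\qquad \delta=\frac{\eps^6}{2\Lambda}.
\]
The notation $O(\cdot)$ hides only absolute constants.
Finally, $\beta=0.46392\ldots$ is the unique solution in $(0,1)$ of
\[
\beta=2+2\ln\beta .
\]
Note that $1/e<\beta<0.464$.

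\subsection{Our Contribution}

Our main result is a deterministic polynomial-time algorithm for $J2|pmtn|C_{\max}$ whose ratio is arbitrarily close to $1+\beta/2<1.232$ (Theorem~\ref{thm:two}).
In Section~\ref{sec:algorithm} we present the algorithm.
It lists polynomially many schedules for the long jobs, and for each of them it places the short jobs by a configuration LP.
In this LP a short job may do only a tiny amount of work in each time slot.
The load of a slot is then concentrated, and rounding costs almost nothing.

Because of this speed limit, the LP is not a relaxation of the problem.
In Section~\ref{sec:structure} we prove that it nevertheless has a good solution.
The idea is that work which fills long idle periods in an optimal schedule can be reused to fill shorter idle periods, and that it needs no precise timing to do so.
In Section~\ref{sec:many} we give a short argument for the ratio $2-1/m+\eps$ on $m$ machines (Theorem~\ref{thm:many}).
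Table~\ref{tbl} summarizes the results.

\begin{table}[ht]
\centering
\begin{tabular}{c||c|c}
Machines & Previous ratio \cite{BKS06} & This paper\\
\hline\hline
$2$ & $1.45$ & $1.232$\\
$3$ & $2+\eps$ & $5/3+\eps$\\
fixed $m$ & $2+\eps$ & $2-1/m+\eps$
\end{tabular}
\caption{Approximation ratios for the preemptive job shop problem.}
\label{tbl}
\end{table}

\section{Technical Propositions}

We collect here three facts that do not involve scheduling.
Proposition~\ref{prop:round} is our rounding step, already in derandomized form.

\begin{proposition}\label{prop:round}
Let $(v_j,c_j)\in\mathbb{R}^D\times\mathbb{R}$, $1\le j\le n$, be random pairs, each given by a finite list of rational outcomes and probabilities.
In polynomial time we can select an outcome $(\hat v_j,\hat c_j)$ for every $j$ so that
\[
\sum_j\hat c_j+\Big\|\sum_j(\hat v_j-\E[v_j])\Big\|_1\le\sum_j\E[c_j]+\frac{\eps D}{2}+\frac1{2\eps}\sum_j\E\big[\|v_j\|_2^2\big].
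\]
\end{proposition}
\begin{proof}
Take the pairs to be independent and let $\Phi=\sum_jc_j+\frac1{2\eps}\|\sum_j(v_j-\E[v_j])\|_2^2$.
Variances add, so $\E[\Phi]\le\sum_j\E[c_j]+\frac1{2\eps}\sum_j\E[\|v_j\|_2^2]$.
For the same reason, we can compute the expectation of $\Phi$ after some pairs have been fixed.
Fix the pairs one at a time without increasing this expectation.
The claim follows by applying $|y|\le\eps/2+y^2/(2\eps)$ to each coordinate.
\end{proof}

Proposition~\ref{prop:mart} will be used to find a time scale on which a schedule looks homogeneous.

\begin{proposition}\label{prop:mart}
Let $(X_\ell)_{\ell=0}^K$ and $(Z_\ell)_{\ell=0}^K$ be martingales for a filtration $(\mathcal F_\ell)$, with $0\le X_\ell\le2$ and $Z_\ell\ge0$.
For every $\theta>0$,
\[
\sum_{\ell<K}\Pr\Big[Z_\ell\ge\theta\ \text{ and }\ \E\big[|X_{\ell+1}-X_\ell|\,\big|\,\mathcal F_\ell\big]>\theta\Big]\le\frac{4\,\E[Z_0]}{\theta^3}.
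\]
\end{proposition}
\begin{proof}
Let $\tau$ be the first $\ell<K$ with $Z_\ell\ge\theta$, and let $\tau=K$ if there is none.
Doob's maximal inequality gives $\Pr[\tau<K]\le\E[Z_0]/\theta$.
On the $\ell$-th event we have $\tau\le\ell$ and $\E[(X_{\ell+1}-X_\ell)^2\mid\mathcal F_\ell]\ge\theta^2$.
Since martingale increments are orthogonal, the sum is at most
\[
\theta^{-2}\,\E\Big[\sum_{\tau\le\ell<K}(X_{\ell+1}-X_\ell)^2\Big]=\theta^{-2}\,\E\big[(X_K-X_\tau)^2\big]\le4\theta^{-2}\Pr[\tau<K].\qedhere
\]
\end{proof}

Proposition~\ref{prop:beta} is the source of the constant $\beta$.

\begin{proposition}\label{prop:beta}
For all $V,d\ge0$ we have $\int_0^1\max\{(V+d)e^{-x}-d,\ d\}\,\mathrm{d}x\ge(1-\beta)V$.
\end{proposition}
\begin{proof}
Let $x_0=-\ln\beta\in(0,1)$.
Use the first term of the maximum on $[0,x_0]$ and the second on $[x_0,1]$.
This gives $(V+d)(1-\beta)+d(1-2x_0)=(1-\beta)V+d(2-\beta+2\ln\beta)=(1-\beta)V$.
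\end{proof}

\section{The Algorithm for Two Machines}
\label{sec:algorithm}

\subsection{Discretization}

We describe this step for any fixed $m$, since Section~\ref{sec:many} needs it too.
Let $W_0$ be the total processing time and let $u=\eps^4W_0/(m\Lambda N^2)$.
Replace each operation of length $p$ by $\lceil p/u\rceil$ consecutive \emph{units} of length one on the same machine.
The resulting \emph{unit instance} has $W$ units in total, where
\begin{equation}\label{eq:W}
m\Lambda N^2/\eps^4\le W\le m\Lambda N^2/\eps^4+N .
\end{equation}
A preemptive schedule of length $C$ for the unit instance gives one of length at most $uC$ for the original instance.
We call a schedule \emph{slotted} if it consists of slots $1,2,\dots,T$, in each of which every machine and every job processes one whole unit or nothing.

A job is \emph{big} if it has more than $\delta W$ units, and \emph{small} otherwise.
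There are at most $1/\delta$ big jobs.
A \emph{skeleton} is a slotted schedule of the big jobs alone; it may contain idle slots.

For $m=2$, work on the first machine has \emph{sign} $+1$ and work on the second has sign $-1$.
The \emph{imbalance} $g_t\in\{-1,0,1\}$ of slot $t$ is the sum of the signs of the units of big jobs in that slot.
A slot with $g_t=1$ is an \emph{up step}, and a slot with $g_t=-1$ is a \emph{down step}.
In a sequence of steps, a \emph{run} is a maximal set of consecutive members with the same sign.

\begin{lemma}\label{lem:disc}
The unit instance has a slotted schedule $\mathcal S^*$ with $T$ slots, where $T$ is a multiple of $\Lambda$ and $uT\le(1+\eps)OPT$.
If $m=2$, its steps form at most $N$ runs.
\end{lemma}
\begin{proof}
Cut an optimal schedule at the completion times of the operations.
This gives at most $N$ intervals, and inside each of them every job works on at most one operation.
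Replace each amount $x$ that a job processes in an interval by $\lceil x/u\rceil$ units.
Every operation receives enough units, and we delete the surplus.
The units of an interval of length $\lambda$ fit into at most $\lambda/u+n$ slots, in any order.
We put the big jobs first on every machine, so for $m=2$ all steps of an interval have the same sign.
Finally, we append fewer than $\Lambda$ idle slots.
Then $uT\le OPT+u(N^2+\Lambda)\le OPT+2\eps^4W_0/m\le(1+\eps)OPT$.
\end{proof}

Until the end of Section~\ref{sec:structure} we take $m=2$.
Note that $W/2\le T\le2W$.
Let $U$ be the number of slots of $\mathcal S^*$ in which exactly one machine works. Then
\begin{equation}\label{eq:U}
W+U\le2T .
\end{equation}

\subsection{Configuration Linear Program}

Fix a skeleton $G$ with $T$ slots and imbalance vector $g$.
Split every unit of a small job into $\eps^{-2}$ \emph{atoms} of size $\eps^2$.
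A \emph{configuration} $c$ of a small job \emph{discards} some of its atoms and places the others, in their order, into strictly increasing slots.
Thus the job has at most one atom in each slot.
Let $D_c$ be the total size of the discarded atoms.
Let $v_c(t)$ be $\eps^2$ times the sign of the atom in slot $t$, or $0$ if there is no such atom.
Writing $\mathcal C_j$ for the set of configurations of job $j$, we consider the program
\begin{align*}
\min\ \sum_{t=1}^T\Big|g_t+\sum_{j}\sum_{c\in\mathcal C_j}v_c(t)\,x_{j,c}\Big|&+\sum_{j}\sum_{c\in\mathcal C_j}D_c\,x_{j,c}\\
\sum_{c\in\mathcal C_j}x_{j,c}&=1\qquad\text{for every small job }j,\\
x_{j,c}&\ge0\qquad\text{for every small job }j\text{ and }c\in\mathcal C_j .
\end{align*}
It becomes an LP after adding one variable for each absolute value.
We denote its optimum by $LP(G)$.

This LP can be solved in polynomial time.
The configurations of a job are described by the paths in an acyclic graph whose node $(a,t)$ means that $a$ atoms and $t$ slots have been handled.
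An arc discards the next atom, skips the next slot, or places the next atom in the next slot.
Both $v_c$ and $D_c$ are sums over arcs.
Hence we can optimize over one unit flow per job, and then decompose each flow into polynomially many paths.

\subsection{Rounding}

\begin{lemma}\label{lem:round}
Given a skeleton $G$ with $T$ slots, we can compute in polynomial time a preemptive schedule of the unit instance of length at most $\frac12(W+LP(G))+\eps(T+W)$.
\end{lemma}
\begin{proof}
An optimal LP solution defines a random pair $(v_c,D_c)$ for each small job.
For a job with $p$ units, $\|v_c\|_2^2\le\eps^2p$.
By Proposition~\ref{prop:round} we can therefore select one configuration per job so that the objective value is at most $LP(G)+\eps(T+W)/2$.

We execute the slots one after the other.
The pieces assigned to a slot belong to different jobs, so the two machines can process them simultaneously.
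If their loads are $y$ and $y'$, the slot takes time $\max\{y,y'\}=\frac12(y+y'+|y-y'|)$, and $|y-y'|$ is the term of this slot in the objective.
Each discarded atom is executed alone between two slots, at a place that respects the order of its job.
The total time is $W/2$ plus half of the objective value.
\end{proof}

\subsection{Choosing the Skeleton}

There are exponentially many skeletons, but our analysis depends only on a few of their statistics.
A \emph{segment} is a sequence of slots that takes the big jobs from one progress vector to another, together with a \emph{label} from $\{*,0,1,\dots,1/\eps\}$ on each of its steps.
Its \emph{signature} consists of:
\begin{itemize}
\item its length and its initial and final progress vectors;
\item for each label, the numbers of up steps and of down steps with that label;
\item for each label, the maximum and the minimum prefix sum of the signs of the steps with that label, the empty prefix included.
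\end{itemize}
A signature is a list of constantly many integers of size $O(W)$.
When a slot is appended to a segment, the new signature is determined by the old one and by that slot.
Hence dynamic programming finds, in polynomial time, one \emph{representative} segment for every attainable signature of length at most $2W$.

Let $\mathcal G$ be the family of all skeletons that are concatenations of at most $\Lambda$ representatives.
It has polynomial size.

\begin{algorithm}[ht]
\caption{}
\label{alg}
\begin{algorithmic}[1]
\STATE Build the unit instance and the family $\mathcal G$.
\STATE For each $G\in\mathcal G$, solve the configuration LP and round it by Lemma~\ref{lem:round}.
\STATE Return the shortest schedule found, scaled back to the original instance.
\end{algorithmic}
\end{algorithm}

The next lemma is the core of the analysis. We prove it in Section~\ref{sec:structure}.

\begin{lemma}\label{lem:main}
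Let $T$ and $U$ refer to $\mathcal S^*$.
Some $G\in\mathcal G$ with $T$ slots has $LP(G)\le U+\beta T+O(\eps T)$.
\end{lemma}

\begin{theorem}\label{thm:two}
For every fixed $\eps$, Algorithm~\ref{alg} is a deterministic polynomial-time algorithm for $J2|pmtn|C_{\max}$ with approximation ratio $1+\beta/2+O(\eps)$.
For sufficiently small $\eps$ the ratio is less than $1.232$.
\end{theorem}
\begin{proof}
We have already seen that every step takes polynomial time.
By Lemmas~\ref{lem:round} and~\ref{lem:main} and by~\eqref{eq:U}, one of the schedules has length at most
\[
\tfrac12(W+U+\beta T)+O(\eps T)\le\big(1+\beta/2+O(\eps)\big)T .
\]
The theorem follows from $uT\le(1+\eps)OPT$ and $\beta<0.464$.
\end{proof}

\section{Constructing a Fractional Solution}
\label{sec:structure}

In this section $g_t$ is the imbalance of slot $t$ in $\mathcal S^*$, and $s_t$ is the sum of the signs of the units of small jobs in that slot.
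For a set $I$ of slots we put $s(I)=\sum_{t\in I}s_t$ and $U(I)=\sum_{t\in I}|g_t+s_t|$.
Thus $U(I)$ counts the slots of $I$ in which exactly one machine works.

Here is the plan.
Think of the partial sums of $g$ as a walk.
Up to the error $U$, the small jobs mirror this walk: during a long descent they supply a surplus of positive work, and during a long ascent a surplus of negative work.
We use these surpluses to cancel oscillations of the walk that have a \emph{smaller} amplitude.
Such oscillations alternate so often that a job can wait for the sign it needs and still advance slowly.
A random delay then makes the rest of its work cancel in expectation.

\subsection{Levels}
\label{sec:levels}

Define $h_0=0$ and, for $k\ge1$,
\[
r_k=\lfloor\eps h_{k-1}\rfloor+1,\qquad h_k=h_{k-1}+r_k .
\]
Then $h_k\le2r_k/\eps$ for all $k\ge1$, and $h_k\le2h_{k-1}$ for $k\ge2$.
We scan the steps of $\mathcal S^*$ in order, maintaining integer counters $z_k\in[-r_k,r_k]$ that start at zero.
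The sign of a step is added to the first counter that can take it without leaving its range.
The index of that counter is the \emph{level} of the step.

A \emph{$k$-turn} is a step of level greater than $k$ whose sign is opposite to that of the previous step of level greater than $k$.
At an up step of level greater than $k$ we have $z_i=r_i$ for all $i\le k$, and at such a down step we have $z_i=-r_i$ for all $i\le k$.
This gives the following property.

\begin{itemize}
\item[(P)] Between a $k$-turn and the previous step of level greater than $k$, there are at least $2r_i$ steps of level $i$ for each $i\le k$, and there is a moment at which $z_1+\dots+z_k=0$.
\end{itemize}

For an interval $I$ of slots, let $P_k(I)$ and $Q_k(I)$ be the numbers of down steps and of up steps in $I$, respectively, that have level greater than $k$.
Let $\nu_k(I)$ be $h_k$ times the number of $k$-turns in $I$.
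The gaps in (P) are disjoint for different $k$-turns, and therefore
\begin{equation}\label{eq:nu}
\nu_k(I)\le h_k+|I|/2,\qquad\qquad\sum_{k\ge1}\nu_k(\{1,\dots,T\})\le T/\eps .
\end{equation}
For the second bound, charge each $k$-turn to $2r_k\ge\eps h_k$ steps of level $k$ in its gap.

\subsection{Good Blocks}

For $0\le\ell\le L$, divide the slots into $M^\ell$ intervals of equal length, called the \emph{blocks of depth $\ell$}.
A block $B$ of depth less than $L$ has $M$ \emph{children}, which we denote by $b$.
From~\eqref{eq:W} and $W\le2T$, every block satisfies
\begin{equation}\label{eq:size}
|B|\ge N/\eps^4,\qquad\text{and every small job has at most }\delta W/\eps^2\le\eps^4|B|\text{ atoms.}
\end{equation}
A level $k$ is \emph{fine} for $B$ if $h_k\le\eps^4|B|$, \emph{coarse} if $h_k>|B|$, and \emph{middle} otherwise.
We call $B$ \emph{good} if both of the following hold.
\begin{itemize}
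\item[(G1)] At most $\eps^2|B|$ steps of $B$ have a middle level.
\item[(G2)] For every fine level $k$ with $\nu_k(B)\ge\eps^2|B|$ and every $\mu\in\{\nu_k,P_k,Q_k\}$,
\[
\sum_b|\mu(b)-\mu(B)/M|\le\eps^2|B| .
\]
\end{itemize}

\begin{lemma}\label{lem:good}
There is a depth $\ell<L$ at which all but at most an $\eps$ fraction of the blocks are good.
\end{lemma}
\begin{proof}
Choose a slot uniformly at random and let $B_\ell$ be the block of depth $\ell$ that contains it.
A level is middle for at most two depths.
By Markov's inequality, $\sum_\ell\Pr[B_\ell\text{ violates (G1)}]\le2/\eps^2$.

Now fix a level $k$ with $h_k\le T$ and fix $\mu\in\{\nu_k,P_k,Q_k\}$.
Let $K\le L$ be the largest depth whose blocks have length at least $h_k$.
If $k$ is fine at a depth $\ell<L$, then $\ell<K$.
For $\ell\le K$, the sequences $X_\ell=\mu(B_\ell)/|B_\ell|$ and $Z_\ell=\nu_k(B_\ell)/|B_\ell|$ are martingales, with values in $[0,2]$ by~\eqref{eq:nu}.
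We apply Proposition~\ref{prop:mart} with $\theta=\eps^2$.
The probabilities that $B_\ell$ violates (G2) for this $k$ and $\mu$ add up, over all $\ell$, to at most $4\nu_k(\{1,\dots,T\})/(\eps^6T)$.
Summing over $k$ and $\mu$ and using~\eqref{eq:nu} gives $12/\eps^7$.
Altogether $\sum_{\ell<L}\Pr[B_\ell\text{ is not good}]\le14/\eps^7=\eps L$.
\end{proof}

\subsection{Random Delays on Two Tracks}

The \emph{atoms of} a set of slots are the atoms that $\mathcal S^*$ processes there.
A \emph{placement} for a block $B$ discards some atoms of $B$ and puts the others into slots of $B$, using strictly increasing slots for each job.
Its \emph{net vector} lists, for each slot of $B$, the signed total size of the atoms put there.

A \emph{pair of tracks} of length $\lambda$ and width $R$ consists of slots $a_1<\dots<a_\lambda$ and $a'_1<\dots<a'_\lambda$ of $B$ with the following property.
There are integers $\omega,\omega'\ge0$ with $\omega+\omega'\le2R$ such that
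\begin{equation}\label{eq:tracks}
a_p<a'_{p'}\ \text{ whenever }p'>p+\omega,\qquad\qquad a'_p<a_{p'}\ \text{ whenever }p'>p+\omega' .
\end{equation}
In words, a job may change tracks provided that it skips a few positions.

\begin{lemma}\label{lem:shift}
Let $B$ be a block of depth less than $L$, with a pair of tracks of length $\lambda\ge\eps|B|/3$ and width $R\le\eps^4|B|$.
Suppose that each child $b$ is divided by at most $N_b$ cuts into intervals that are alternately of the first and of the second kind, starting with either kind.
Let $b'$ and $b''$ be the unions of the intervals of the first and of the second kind.
Let $\alpha\in[0,1]$, and let $X_b,Y_b\ge0$ satisfy $X_b+Y_b\le|b|$ and
\begin{equation}\label{eq:room}
\sum_b\max\{RN_b,\ \alpha X_b,\ \alpha Y_b\}\le\lambda+6\eps^2|B| .
\end{equation}
Put $\Delta=\sum_b\big(|s(b')-X_b|+|s(b'')+Y_b|\big)$.
Then there is a random placement for $B$ that discards a total size of at most $80\eps|B|$, and whose expected net vector $\varphi$ satisfies
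\[
\|\alpha\varphi-(\psi-\psi')\|_1\le\alpha(\Delta+4\eps|B|),\qquad
\|\psi\|_1+\|\psi'\|_1\ge\alpha\Big(\sum_b(X_b+Y_b)-40\eps|B|\Big).
\]
Here $\psi,\psi'\in[0,1]^B$ are vectors supported on the first and on the second track, respectively, and $\psi'=0$ if all $Y_b$ are zero.
\end{lemma}
\begin{proof}
Let $\lambda_b=\lceil\max\{RN_b,\alpha X_b,\alpha Y_b\}+4\eps^4|B|\rceil$.
By~\eqref{eq:size} we have $M\le\eps^2|B|$, so~\eqref{eq:room} gives
\[
\sum_b\lambda_b\le\lambda+11\eps^2|B|\le(1+33\eps)\lambda .
\]
Discard the atoms of the $40\eps M$ children with the largest $\lambda_b$.
Their total size is at most $80\eps|B|$.
The remaining children satisfy $\sum_b\lambda_b\le(1-40\eps)(1+33\eps)\lambda\le(1-\eps)\lambda$.
From now on $b$ ranges over these children.
Give them, in order, consecutive intervals $J_b$ of positive integers with $|J_b|=\lambda_b$, starting at~$1$.

We assign an index to each atom.
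A cut has \emph{weight} $\omega$ if it leads from the first kind to the second, and weight $\omega'$ otherwise.
The $i$-th atom of a job in $b$ gets the index
\[
(\min J_b-1)+i+(\text{total weight of the cuts of $b$ that precede the atom}).
\]
Since the kinds alternate, the cuts of $b$ have total weight at most $2R\lceil N_b/2\rceil\le RN_b+R$.
Also $i\le\eps^4|B|$ by~\eqref{eq:size}.
Hence the index lies in $J_b$ and is at most $\max J_b-2R$.

Let $S=\lceil\eps\lambda\rceil$ and choose $\sigma\in\{0,\dots,S-1\}$ uniformly at random.
An atom with index $p$ is put into slot $a_{p+\sigma}$ if it comes from $b'$, and into slot $a'_{p+\sigma}$ if it comes from $b''$.
These slots exist because $p+\sigma\le\lambda$.
The indices of a job are strictly increasing.
When the job passes from the first track to the second, its index grows by more than $\omega$, whether this happens inside a child or between two children.
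In the other direction it grows by more than $\omega'$.
By~\eqref{eq:tracks}, we have defined a placement.

It remains to compute $\varphi$.
Let $\kappa_p$ be the uniform distribution on $\{p,\dots,p+S-1\}$, and let $\bar\kappa_b$ be the average of $\kappa_p$ over $p\in J_b$.
An atom with index $p$ contributes its signed size times $\kappa_p$, read along its track.
For $p\in J_b$ we have $\|\kappa_p-\bar\kappa_b\|_1\le2\lambda_b/S$, and the atoms of $b$ have total size at most $2|B|/M$.
Replacing every $\kappa_p$ by the corresponding $\bar\kappa_b$ therefore changes $\varphi$, in $\ell_1$-norm, by at most
\[
\frac{2|B|}{M}\cdot\frac{2\lambda}{S}\le4\eps|B| .
\]
After this change, the first track carries $\sum_bs(b')\bar\kappa_b$ and the second carries $\sum_bs(b'')\bar\kappa_b$.
Define $\psi=\alpha\sum_bX_b\bar\kappa_b$ on the first track and $\psi'=\alpha\sum_bY_b\bar\kappa_b$ on the second.
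The first inequality of the lemma now follows from the definition of $\Delta$.
The second holds because the discarded children have total length $40\eps|B|$.

Finally, $\psi$ is an average of $S$ translates of the function that equals $\alpha X_b/\lambda_b\le1$ on each $J_b$ and zero elsewhere.
Hence $\psi\le1$, and in the same way $\psi'\le1$.
\end{proof}

\subsection{The Solution inside a Good Block}

\begin{lemma}\label{lem:block}
The steps of $\mathcal S^*$ in a good block $B$ can be labelled so that the following holds.
If $\tilde g$ is the imbalance vector of any segment with the resulting signature, then there is a random placement for $B$ that discards a total size of at most $80\eps|B|$ and whose expected net vector $\varphi$ satisfies
\[
\|\tilde g+\varphi\|_1\le U(B)+\beta|B|+O(\eps|B|).
\]
\end{lemma}
\begin{proof}
We sort the fine levels into groups, build one random placement for each group and one for the coarse levels, and mix them.

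\medskip\noindent\emph{The coarse steps.}
Let $k$ be the smallest coarse level. Then $2h_{k-1}\ge h_k>|B|$.
By (P), all steps of coarse level in $B$ have the same sign.
Exchanging the roles of the machines if necessary, we assume that they are down steps.
Let $d_b$ be their number in the child $b$, and let $d=\sum_bd_b$.
The signs of the steps in $b$ from any set of fine levels add up to the change of the corresponding counters, which is at most $2\eps^4|B|$ in absolute value.
Together with (G1), this gives
\begin{equation}\label{eq:drift}
\sum_b|P_k(b)-Q_k(b)-d_b|\le3\eps^2|B|\qquad\text{if $k=0$ or $k$ is fine.}
\end{equation}

\medskip\noindent\emph{The groups.}
We first show that a fine level $k$ has at most $2\eps|B|$ steps in $B$.
Let $\rho$ be the number of runs among the steps of $B$ of level at least $k$.
We have $\rho\le N$ by Lemma~\ref{lem:disc}, and $2h_{k-1}(\rho-1)\le|B|$ by (P).
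During one run the counter $z_k$ is monotone.
So, by~\eqref{eq:size}, the number of steps of level $k$ is at most
\[
2r_k\rho\le2\eps h_{k-1}\rho+2\rho\le\eps|B|+2\eps h_{k-1}+2N\le2\eps|B| .
\]
Scan the fine levels upwards, and close a group as soon as it has at least $\eps|B|$ steps in $B$.
We obtain $0=k_0<k_1<\dots<k_q$ with $0\le q\le1/\eps$.
Group $i$ consists of the levels in $(k_{i-1},k_i]$ and has $F_i\in[\eps|B|,3\eps|B|]$ steps.
Fewer than $\eps|B|$ steps of fine level remain.
The steps of group $i$ get the label $i$, the coarse steps get the label $0$, and all others get the label~$*$.

Write $P^i=P_{k_i}(B)$ and $Q^i=Q_{k_i}(B)$.
Group $i$ has $P^{i-1}-P^i\le3\eps|B|$ down steps, and $d\le P^q\le d+2\eps|B|$.
Partition $[0,1]$ into the sets
\[
I_i=\{x:P^i<P^0e^{-x}\le P^{i-1}\}\quad(1\le i\le q),\qquad I_0=\{x:P^0e^{-x}\le P^q\},
\]
and let $\alpha_i$ be the length of $I_i$. These will be the mixing probabilities.
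For $i\ge1$,
\begin{equation}\label{eq:alpha}
\alpha_iP^i\le\int_{I_i}P^0e^{-x}\,\mathrm{d}x\le P^{i-1}-P^i .
\end{equation}

\medskip\noindent\emph{The placement for group $i$.}
Put $k=k_i$ and $R=h_{k_i}-h_{k_{i-1}}\le\eps^4|B|$.
Let $\omega$ and $-\omega'$ be the maximum and minimum prefix sums for the label $i$.
The sum of the counters of the group stays in $[-R,R]$, so $\omega+\omega'\le2R$.
Let $\lambda$ be the smaller of the numbers of up steps and down steps with this label.
These two numbers differ by at most $2R$, and so
\begin{equation}\label{eq:lambda}
\lambda\ge F_i/2-R\ge\eps|B|/3,\qquad\qquad P^{i-1}-P^i\le\lambda+2R .
\end{equation}
The values $\omega,\omega',\lambda$ are determined by the signature, so they are the same for $\tilde g$.
As the first track we take the first $\lambda$ down steps of $\tilde g$ with label $i$, and as the second its first $\lambda$ up steps with label $i$.
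Before the $p'$-th of these up steps there are at least $p'-\omega$ of the down steps.
This and the symmetric statement give~\eqref{eq:tracks}.

The cuts are taken from $\mathcal S^*$.
Let $N_b$ be the number of $k$-turns in $b$.
Consider the runs of the steps of $b$ of level greater than $k$.
Between two consecutive runs, cut $b$ at a moment when $z_1+\dots+z_k=0$, which exists by (P).
This makes at most $N_b$ cuts.
An interval is of the second kind if its run consists of up steps, and of the first kind otherwise.
Set $X_b=P_k(b)$ and $Y_b=Q_k(b)$.

Over an interval, the sum of the $g_t$ equals the sum of the signs in its run plus the change of $z_1+\dots+z_k$.
The latter quantity is zero at the cuts and has absolute value at most $h_k$ at the two ends of $b$.
Hence $|s(b')-X_b|+|s(b'')+Y_b|\le U(b)+2h_k$, and
\[
\Delta\le U(B)+2\eps^2|B| .
\]

We now verify~\eqref{eq:room} for $\alpha=\alpha_i$.
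By (P), there are at least $2R$ steps of the group between any two consecutive $k$-turns.
Thus $R\sum_bN_b\le F_i/2+R\le\lambda+2R$.
By~\eqref{eq:alpha} and~\eqref{eq:lambda}, we also have $\alpha_i\sum_bX_b\le\lambda+2R$.
We claim that
\begin{equation}\label{eq:max}
\sum_b\max\{RN_b,\alpha_iX_b\}\le\lambda+2R+2\eps^2|B| .
\end{equation}
If $\nu_k(B)<\eps^2|B|$, this holds because $R\sum_bN_b\le\nu_k(B)$.
Otherwise (G2) applies.
Since $R\le h_k$, replacing $N_b$ and $X_b$ by their averages over the children changes the left side by at most $2\eps^2|B|$.
After this replacement it equals $\max\{R\sum_bN_b,\ \alpha_i\sum_bX_b\}$, which proves~\eqref{eq:max}.
By~\eqref{eq:drift}, $\sum_b\max\{Y_b-X_b,0\}\le3\eps^2|B|$.
As $2R\le\eps^2|B|$, condition~\eqref{eq:room} follows.
Lemma~\ref{lem:shift} gives a random placement, with vectors $\varphi_i,\psi_i,\psi'_i$.

\medskip\noindent\emph{The placement for the coarse steps.}
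Take the $d$ steps of $\tilde g$ with label $0$, and add at most $\eps|B|$ other slots of $B$ to reach $\lambda=\max\{d,\eps|B|\}$ slots.
Use these slots as both tracks, with $R=0$.
Make no cuts, let every child be of the first kind, and set $X_b=d_b$, $Y_b=0$ and $\alpha=\alpha_0$.
Condition~\eqref{eq:room} is clear, and~\eqref{eq:drift} with $k=0$ gives $\Delta\le U(B)+3\eps^2|B|$.
Lemma~\ref{lem:shift} gives a random placement, with vectors $\varphi_0$, $\psi_0$ and $\psi'_0=0$.

\medskip\noindent\emph{The mixture.}
Use the $i$-th placement with probability $\alpha_i$, so that $\varphi=\sum_{i=0}^q\alpha_i\varphi_i$.
Let $V=P^0+Q^0\le|B|$.
The signature determines the number of steps, so $\|\tilde g\|_1=V$.
If we ignore the values of $\psi_0$ on the added slots, then all the vectors $\psi_i$ and $\psi'_i$ have disjoint supports.
Moreover, each $\psi_i$ lies on down steps of $\tilde g$ and each $\psi'_i$ on up steps.
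Since their entries are in $[0,1]$,
\[
\Big\|\tilde g+\sum_i(\psi_i-\psi'_i)\Big\|_1\le V-\sum_i\big(\|\psi_i\|_1+\|\psi'_i\|_1\big)+2\eps|B| .
\]
Put $\Gamma_0=d$, and $\Gamma_i=P^i+Q^i$ for $i\ge1$.
The two inequalities of Lemma~\ref{lem:shift} and $\sum_i\alpha_i=1$ yield
\begin{equation}\label{eq:mix}
\|\tilde g+\varphi\|_1\le U(B)+V-\sum_{i=0}^q\alpha_i\Gamma_i+O(\eps|B|).
\end{equation}

It remains to bound the sum from below. We claim that
\[
\Gamma_i\ge\max\{2P^0e^{-x}-d,\ d\}-7\eps|B|\qquad\text{for all }x\in I_i .
\]
For $i=0$ this follows from $P^0e^{-x}\le P^q\le d+2\eps|B|$.
For $i\ge1$ we have $\Gamma_i\ge P^i\ge d$.
We also have $\Gamma_i\ge2P^i-d-3\eps^2|B|$ by~\eqref{eq:drift}, and $P^i\ge P^0e^{-x}-3\eps|B|$. This proves the claim.
Next, \eqref{eq:drift} with $k=0$ gives $2P^0\ge V+d-3\eps^2|B|$.
Integrating over $x\in[0,1]$ and applying Proposition~\ref{prop:beta}, we get
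\[
\sum_i\alpha_i\Gamma_i\ge(1-\beta)V-8\eps|B| .
\]
Substituting this into~\eqref{eq:mix} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Take the blocks of the depth given by Lemma~\ref{lem:good}; there are at most $\Lambda$ of them.
Label the steps in the good blocks by Lemma~\ref{lem:block}, and give all other steps the label~$*$.
In each block, replace the segment that $\mathcal S^*$ uses for the big jobs by the representative of its signature.
Lengths and progress vectors are preserved, so the representatives form a skeleton $G\in\mathcal G$ with $T$ slots.

In each good block use the random placement of Lemma~\ref{lem:block}, and in the other blocks discard all atoms.
Every placed atom stays in its own block.
Hence each small job receives a random configuration, and the distributions of these configurations form a feasible LP solution.
A good block contributes at most $U(B)+\beta|B|+O(\eps|B|)$ to the objective.
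Any other block contributes at most $3|B|$, and these blocks have total length at most $\eps T$.
Summing over the blocks proves the lemma.
\end{proof}

\section{A Fixed Number of Machines}
\label{sec:many}

With more than two machines, the imbalance is no longer a single number and the levels of Section~\ref{sec:levels} are not available.
We can still gain by spreading the small jobs evenly over the whole skeleton.

\begin{theorem}\label{thm:many}
For every fixed $m\ge2$ and $\eps'>0$, there is a deterministic polynomial-time algorithm for $Jm|pmtn|C_{\max}$ with approximation ratio $2-1/m+\eps'$.
\end{theorem}
\begin{proof}
Compute a shortest skeleton by dynamic programming over the progress vectors of the big jobs.
If necessary, append idle slots until its length $T_0$ reaches the maximum machine load of the unit instance.
Then $W\le mT_0$, and $T_0\le T$ for the $T$ of Lemma~\ref{lem:disc}.
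Let $A_t$ be the set of machines that the skeleton uses in slot $t$, and let $p_i$ be the fraction of slots with $i\in A_t$.
The small jobs have load at most $(1-p_i)T_0$ on machine $i$.

Each small job puts its atoms into consecutive slots, starting from a uniformly random slot in $\{1,\dots,T_0\}$, and discards those that fall beyond $T_0$.
It has at most $m\eps^4T_0$ atoms, so the expected total discarded size is at most $m\eps^4W$.
An atom lands in a given slot with probability at most $1/T_0$.
Hence the expected load of small jobs on machine $i$ in any slot is at most $1-p_i$.
Including the big jobs, the largest expected machine load in slot $t$ is at most $2-\min_{i\in A_t}p_i$ if $A_t\ne\emptyset$, and at most $1$ otherwise.

Let $q_0$ be the fraction of slots with $A_t=\emptyset$.
Let $q_i\le p_i$ be the fraction of slots in which machine $i$ attains the minimum, with ties broken arbitrarily.
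The average of the above bounds over all slots is at most
\[
2-q_0-\sum_{i=1}^mq_i^2\le2-q_0-\frac{(1-q_0)^2}{m}\le2-\frac1m .
\]
Apply Proposition~\ref{prop:round} to the load vectors of the small jobs in $\mathbb R^{mT_0}$ and to their discarded sizes.
As in Lemma~\ref{lem:round}, let each slot last as long as its largest machine load, and execute the discarded atoms alone.
The schedule has length at most $(2-1/m+O(m^2\eps))T_0$.
Choosing $\eps$ small enough proves the theorem.
\end{proof}

\section{Conclusions}

We have reduced the approximation ratio of the preemptive two-machine job shop from $1.45$ to $1.232$, and we have obtained a ratio below $2$ for every fixed number of machines.
The running times are polynomials of very large degree, which we have not tried to reduce.
We prove no matching hardness result, and we do not know whether $1+\beta/2$ is the true ratio of Algorithm~\ref{alg}.
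In blocks without coarse steps, the integral of Proposition~\ref{prop:beta} equals $(1-1/e)V$, which makes $1+1/(2e)\approx1.184$ a natural next target.
It would also be interesting to find a substitute for the decomposition by amplitude on three or more machines.

\end{document}
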